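\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{Not}[theo]{Notation}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

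\title{A short proof of the classification of large spaces of bounded rank matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n \geq p>r$. We prove that a linear space of $n$ by $p$ matrices of rank at most $r$ lies in a compression space as soon as its dimension exceeds $n(r-2)+3$, or $n(r-2)+5$ over the field with two elements. Up to equivalence there is one exception, over the field with three elements. This contains the second classification theorem of de Seguins Pazzis, and lowers its dimension threshold to the optimal value for all $r \geq 2$. The proof is one short induction that uses only elementary linear algebra. It also yields the companion results on affine spaces.
\end{abstract}

\section{Introduction}

\subsection{The context}

Let $\K$ be a field and $q$ be its cardinality, possibly infinite. We identify the space $\Mat_{n,p}(\K)$ of $n$ by $p$ matrices with the space $\calL(U,V)$ of linear maps, where $\dim U=p$ and $\dim V=n$. Two sets of matrices are \textbf{equivalent} if they differ by changes of bases in $U$ and $V$. The \textbf{upper-rank} $\urk \calS$ of a non-empty set $\calS$ is the largest rank of its elements.

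For a linear subspace $W$ of $U$, write $\calS W$ for the span of the vectors $Mx$ with $M \in \calS$ and $x \in W$. Put
$$f_\calS(W):=\codim W+\dim \calS W \quad \text{and} \quad \tau(\calS):=\min_W f_\calS(W).$$
Thus $\tau(\calS)$ is the least number of rows and columns that, in suitable bases, cover the non-zero entries of all the matrices of $\calS$. It is invariant under transposition, and $\urk \calS \leq \tau(\calS) \leq \min(n,p)$. It is also known as the non-commutative rank \cite{FR}. For $r \leq \min(n,p)$, one says that $\calS$ is \textbf{$r$-decomposable}, or that it lies in a compression space of upper-rank $r$, when $\tau(\calS) \leq r$.

Assume that $n \geq p$. A linear or affine subspace with upper-rank at most $r$ has dimension at most $nr$. This is due, in increasing generality, to Dieudonn\'e \cite{Dieudonne}, Flanders \cite{Flanders}, Meshulam \cite{Meshulam} and de Seguins Pazzis \cite{affpres}; see \cite{Wigderson} for a recent proof in the linear case. Atkinson and Lloyd \cite{AtkLloyd} and Beasley \cite{Beasley} showed, for $q>r$, that the linear subspaces whose dimension is close to $nr$ are $r$-decomposable. De Seguins Pazzis \cite{dSPclass} treated the remaining fields, and he then doubled the range of dimensions in \cite{dSP}. To state his theorem, set
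$$\epsilon:=\begin{cases} 0 & \text{if $q>2$,} \\ 2 & \text{if $q=2$,} \end{cases}$$
and let $\calU_3$ and $\calU_4$ be the spaces of all matrices over $\F_3$ of the respective forms
$$\begin{bmatrix} t & ? & ? \\ 0 & t+1 & ? \\ 0 & 0 & t-1 \end{bmatrix}
\quad \text{and} \quad
\begin{bmatrix} s & ? & ? & ? \\ 0 & t & ? & ? \\ 0 & 0 & s+t & ? \\ 0 & 0 & 0 & s-t \end{bmatrix}.$$
These spaces have dimensions $4$ and $8$ and consist of singular matrices. Their determinants are non-zero as polynomials, so $\tau(\calU_3)=3$ and $\tau(\calU_4)=4$.

\begin{theo}[Second classification theorem, \cite{dSP}]\label{second}
Let $n \geq p \geq r$, and let $S$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\urk S \leq r$ and
$$\dim S \geq nr-2(n-p+r)+2+\epsilon.$$
Then $S$ is $r$-decomposable, unless $q=3$, $(n,p,r)=(4,4,3)$ and $S$ is equivalent to $\calU_4$.
\end{theo}

The only earlier proof that we know of is the original one. It runs through three successive classification theorems, nine lifting lemmas and four forcing lemmas. It also relies on the theory of quasi-range-compatible maps \cite{dSPRC} and on the classification of spaces with upper-rank $2$ \cite{Atkinson,dSPF2}.

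\subsection{Main results}

We give a self-contained proof of a stronger statement, whose bounds are better suited to induction.

\begin{theo}[Main theorem]\label{main}
Let $\calS$ be an affine subspace of $\Mat_{n,p}(\K)$ with $\urk \calS \leq r<\tau(\calS)$, and set $m:=\max(n,p)$.
\begin{enumerate}[(1)]
\item One has
$$\dim \calS \leq \beta_1(m,r):=m(r-1)+\epsilon,$$
unless $q=3$, $(n,p,r)=(3,3,2)$ and $\calS$ is equivalent to $\calU_3$.
\item If $\calS$ is a linear subspace, then
$$\dim \calS \leq \beta_2(m,r):=m(r-2)+3+\epsilon,$$
unless $q=3$, $(n,p,r)=(4,4,3)$ and $\calS$ is equivalent to $\calU_4$.
\end{enumerate}
\end{theo}

Theorem \ref{second} is trivial for $r=p$. For $r<p$ it follows from part (2), since
$$nr-2(n-p+r)+2+\epsilon=\beta_2(n,r)+2(p-r)-1>\beta_2(n,r).$$
Likewise, part (1) contains the decomposability statements of the first and refined first classification theorems of \cite{dSP}. These deal with affine spaces of dimension at least $n(r-1)+(p-r)+2$ over any field, and at least $n(r-1)+(p-r)$ when $q>2$.

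\begin{Rem}
Part (2) is optimal whenever $n \geq p>r \geq 2$. Following \cite{AtkLloydPrim,dSP}, let $\calA$ be the space of alternating $3$ by $3$ matrices if $q>2$, and Meshulam's space of upper-triangular $3$ by $3$ matrices with trace zero if $q=2$. Then $\dim \calA=3+\epsilon$, $\urk \calA=2$ and $\tau(\calA)=3$. The matrices
$$\begin{bmatrix} A & [?]_{3 \times (r-2)} & 0 \\ 0 & [?]_{(n-3) \times (r-2)} & 0 \end{bmatrix} \in \Mat_{n,p}(\K), \quad \text{with $A \in \calA$,}$$
form a space $S$ with dimension $\beta_2(n,r)$ and upper-rank $r$. If some vector of $W$ has a non-zero coordinate in one of the $r-2$ middle positions, then $SW=\K^n$. Otherwise $f_S(W) \geq (r-2)+\tau(\calA)$. Hence $\tau(S)>r$.

As reported in \cite{dSP}, Atkinson and Lloyd \cite[Theorem 2]{AtkLloydPrim} had obtained the bound $n(r-2)+3$ over large fields, for $r$ at most of the order of $\sqrt{p}$.
\end{Rem}

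\subsection{Main method}

From \cite{dSPskew,dSP} we take the framework: one works with affine spaces, and one erases a row or a column according to the rank $1$ matrices of the translation vector space. Most of the work in \cite{dSP} goes into lifting a decomposition of the smaller space to the original one, separately for each shape of compression space. We avoid this in two ways.

First, we erase only where the smaller space is guaranteed to stay indecomposable, so there is nothing to lift. Such places exist because $f_\calS$ is submodular. Combined with the reduction to primitive spaces of Atkinson and Lloyd \cite{AtkLloydPrim}, this shows that in a minimal counter-example, up to transposition, $p=r+1$ and the rank $1$ matrices have a common non-zero kernel vector.

Second, in that situation we fix one row, as in the special lifting lemmas of \cite{dSP}, but we choose it to be a zero row of a matrix $J$ of rank $r$. Submodularity then shows that this row and the zero column of $J$ together carry at most $r$ parameters. This plays the role of the estimate that Flanders \cite{Flanders} derives from minors over large fields. After fixing both the row and the column, Flanders's bound gives exactly $n(r-2)+3$.

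\subsection{Structure of the article}

Section \ref{basic} contains the lemmas. The two exceptional spaces are recognized in Section \ref{exceptional}. The induction is carried out in Section \ref{proofsection}, and the last section lists some questions that we leave open.

\section{Basic results}\label{basic}

In this section, $\calS$ is an affine subspace of $\calL(U,V)$ with $\urk \calS \leq r$, and $S$ is its translation vector space. Note that $SW \subset \calS W$ for every subspace $W$.

\subsection{The extraction lemma}

\begin{Not}
Let $y \in V$ and $\xi \in U^\star$ be non-zero. We write $y \otimes \xi$ for the operator $x \mapsto \xi(x)\,y$, and we set
$$S_\xi:=\{v \in V : v \otimes \xi \in S\} \quad \text{and} \quad S^y:=\{\eta \in U^\star : y \otimes \eta \in S\}.$$
We denote by $\calS[\xi]$ the space of the restrictions to $\Ker \xi$ of the elements of $\calS$ (one column is erased). We denote by $\calS[\xi,y]$ the space of the induced maps $\Ker \xi \rightarrow V/\K y$ (one row is erased as well).
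\end{Not}

With $\Gamma:=\{N \in S : N(\Ker \xi) \subset \K y\}$, the rank theorem gives
\begin{gather}
\dim \calS-\dim \calS[\xi]=\dim S_\xi, \label{lossA} \\
\dim \calS-\dim \calS[\xi,y]=\dim \Gamma \leq \dim S_\xi+p-1. \label{lossB}
\end{gather}

\begin{lemma}[Extraction lemma, \cite{dSPskew}]\label{extraction}
If $y \in S_\xi \setminus \{0\}$, then $\urk \calS[\xi,y] \leq r-1$.
\end{lemma}

\begin{proof}
Choose bases in which $y \otimes \xi$ is the matrix unit $E_{1,1}$. Suppose that some $M \in \calS$ has a non-zero minor of size $r$ that avoids the first row and column. Bordering it with that row and column gives a minor of $M+tE_{1,1}$, of size $r+1$, which is a non-constant affine function of $t$. This contradicts $\urk \calS \leq r$.
\end{proof}

\subsection{Rank $1$ operators in the translation vector space}

The next lemma is a coordinate-free form of an orthogonality argument from \cite[Section 2.3]{dSP}. The proof of its corollary follows \cite{dSPskew}.

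\begin{lemma}\label{ortho}
Let $J \in \calS$ have rank $r$, and let $\xi \in U^\star$ be non-zero on $\Ker J$. Then $S_\xi \subset \im J$. Moreover, for every $y \notin \im J$, the forms in $S^y$ vanish on $J^{-1}(S_\xi)$, and $\dim S_\xi+\dim S^y \leq r$.
\end{lemma}

\begin{proof}
Adding $v \otimes \eta$ to an operator $M$ raises its rank if $v \notin \im M$ and $\eta$ is non-zero on $\Ker M$. Hence $S_\xi \subset \im J$, and $S^y$ vanishes on the kernel of every element of $\calS$ with image $\im J$.

Pick $x \in \Ker J$ with $\xi(x)=1$. Any $v \in S_\xi$ can be written $v=Jw$ with $w \in \Ker \xi$. The operator $J+v \otimes \xi$ has image $\im J$ and vanishes at $w-x$. So $S^y$ vanishes at $w-x$, hence at $w$. Thus $S^y$ vanishes on $J^{-1}(S_\xi)$, which has dimension $p-r+\dim S_\xi$.
\end{proof}

\begin{cor}[Flanders's bound]\label{flanders}
One has $\dim \calS \leq mr$, where $m=\max(n,p)$.
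\end{cor}

\begin{proof}
We use induction on $n+p$, and we can assume that $r=\urk \calS<p$. Lemma \ref{ortho} yields a non-zero $\xi$ with $\dim S_\xi \leq r$. If $S_\xi=\{0\}$, then $\dim \calS=\dim \calS[\xi] \leq mr$. Otherwise, Lemma \ref{extraction} and \eqref{lossB} give $\dim \calS \leq (m-1)(r-1)+r+(m-1)=mr$.
\end{proof}

We shall need the following improvement of \eqref{lossB}.

\begin{lemma}\label{cross}
Let $y \in S_\xi \setminus \{0\}$, and let $J \in \calS$ have rank $r$, with $y \notin \im J$. Assume that some rank $1$ operator $y' \otimes \xi' \in S$ is non-zero on $\Ker J$. Then
$$\dim \calS-\dim \calS[\xi,y] \leq \dim S_\xi+r-2+\epsilon/2.$$
\end{lemma}

\begin{proof}
By Lemma \ref{ortho} applied to $\xi'$ and $y$, the space $W:=J^{-1}(\K y')$ has dimension $p-r+1$ and lies in $\Ker \xi$. In particular $\Ker J \subset \Ker \xi$. Fix $z \notin \Ker \xi$. Then $P:=J(\Ker \xi) \oplus \K y$ has dimension $r$ and does not contain $Jz$. Choose $\psi \in V^\star$ that vanishes on $P$, with $\psi(Jz)=1$.

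Let $N \in \Gamma$ satisfy $\psi(Nz) \neq -1$. We claim that $N$ vanishes on $W$. With $J':=J+N$, the space $\im J'+\K y=P \oplus \K J'z$ has dimension $r+1$, so $\rk J'=r$ and $y \notin \im J'$. As $J'$ maps $\Ker J$ into $\K y$, it follows that $\Ker J \subset \Ker J'$. Lemma \ref{ortho} applied to $J'$ now gives $y' \in \im J'$. Hence, for $w \in W$, the vector $Nw=J'w-Jw$ lies in $\K y \cap \im J'=\{0\}$, as claimed.

Therefore, the subspace $\Gamma_0$ of the elements of $\Gamma$ that vanish on $W$ has codimension at most $1$ in $\Gamma$. If $q>2$, the claim applies to a non-zero multiple of any $N \in \Gamma$, and so $\Gamma_0=\Gamma$. Finally, $\dim \Gamma_0 \leq \dim S_\xi+\dim(\Ker \xi/W)=\dim S_\xi+r-2$.
\end{proof}

\subsection{Minimizers}

A \textbf{minimizer} for $\calS$ is a subspace $W$ with $f_\calS(W)=\tau(\calS)$. The following fact is standard in the theory of non-commutative rank; see for example \cite[Section 2.2]{IOS}.

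\begin{lemma}\label{submod}
If $W$ and $W'$ are minimizers, then so is $W \cap W'$, and $\calS(W \cap W')=\calS W \cap \calS W'$.
\end{lemma}

\begin{proof}
We have $\calS(W+W')=\calS W+\calS W'$ and $\calS(W \cap W') \subset \calS W \cap \calS W'$. Hence
$$f_\calS(W+W')+f_\calS(W \cap W') \leq f_\calS(W)+f_\calS(W')=2\tau(\calS).$$
Equality must hold, and both statements follow.
\end{proof}

It tells us where to erase.

\begin{lemma}\label{safe}
Assume that $\tau(\calS)>r$. There is a non-zero vector $u \in U$ such that, whenever $\xi(u) \neq 0$:
\begin{enumerate}[(a)]
\item $\tau(\calS[\xi])>r$ if $p>r+1$;
\item $\tau(\calS[\xi,y])>r-1$ for all $y \in S_\xi \setminus \{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $W$ \emph{tight} if $f_\calS(W)=r+1$. Tight subspaces are minimizers. Take $u \neq 0$ in a minimal non-zero tight subspace $W_0$, or arbitrarily if there is none. Let $\xi(u) \neq 0$. If $W \subset \Ker \xi$ is tight and non-zero, then $W_0$ exists, and $W \cap W_0$ is tight and misses $u$. Hence $W \cap W_0=\{0\}$.

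If (a) fails, there is a tight $W \subset \Ker \xi$. Since $f_\calS(\{0\})=p>r+1$, neither $W$ nor $W \cap W_0$ can be zero, a contradiction.

If (b) fails, there is $W \subset \Ker \xi$ with $\codim_U W+\dim(\calS W+\K y) \leq r+1$. Then $W$ is tight and $y \in \calS W$, so $W \neq \{0\}$. Also $y \in \calS W_0$, because $y \otimes \xi \in S$ and $\xi(u) \neq 0$. Lemma \ref{submod} gives $y \in \calS(W \cap W_0)=\{0\}$, a contradiction.
\end{proof}

Our last lemma replaces the forcing lemmas of \cite{dSP}, which rest on the same idea of uniqueness.

\begin{lemma}\label{unique}
Assume that $n \geq p$ and $\codim S \leq 2n-2$. There is at most one pair of subspaces $W \subset U$ and $W' \subset V$ such that $SW \subset W'$ and $\dim W'=\dim W-1$.
\end{lemma}

\begin{proof}
For such a pair, the annihilator of $S$ in $U \otimes V^\star$ includes $W \otimes (W')^\bot$. The two factors are non-zero and their dimensions add up to $n+1$. Hence two different pairs give two products of which neither includes the other. If one product has both factors of dimension at least $2$, it has dimension at least $2n-2$. Otherwise both products have dimension $n$, and they meet in dimension at most $1$. In either case their sum has dimension at least $2n-1>\codim S$, which is impossible.
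\end{proof}

\section{The exceptional spaces}\label{exceptional}

We say that a minor is \textbf{formally non-zero} on an affine space of matrices if it is a non-zero polynomial in affine coordinates on that space. Recall that a non-zero polynomial that vanishes at every point has degree at least $q$ in some variable.

\begin{prop}\label{F3}
Let $\calS$ be an affine space of singular matrices of $\Mat_{n,n}(\F_3)$ on which the determinant is formally non-zero.
\begin{enumerate}[(a)]
\item If $n=4$, $\calS$ is linear and $\dim \calS \geq 8$, then $\calS$ is equivalent to $\calU_4$.
\item If $n=3$ and $\dim \calS \geq 4$, then $\calS$ is equivalent to $\calU_3$.
\end{enumerate}
In particular, $\calU_3$ and $\calU_4$ are equivalent to their transposes.
\end{prop}

\begin{proof}
(a) In linear coordinates on $\calS$, the determinant has a monomial $z_i^3z_j$. Hence $\det(sA+tB)$ is a non-zero polynomial for some $A,B \in \calS$. It vanishes on $\F_3^2$, so it equals $\pm \ell_1\ell_2\ell_3\ell_4$, where $(\ell_1,\dots,\ell_4):=(s,t,s+t,s-t)$. Taking a non-zero kernel vector $x_i$ at the root of $\ell_i$, we get $(sA+tB)x_i=\ell_i(s,t)\,y_i$ for some $y_i$. Over $\F_9$ the pencil has an invertible member $C$, and the $x_i$ are eigenvectors of $C^{-1}A$ for distinct eigenvalues. So $(x_i)$ and $(y_i)$ are bases, and we can assume that $\calS$ includes the plane $\calD$ of all matrices $\diag(s,t,s+t,s-t)$.

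For $D \in \calD$ and $N=(n_{ij}) \in \calS$, write $\det(D+\lambda N)=\sum_{j=1}^3 c_j(D,N)\lambda^j$, with $c_j$ homogeneous of degree $4-j$ in $D$. Taking $\lambda=\pm 1$ gives
$$c_1(D,N)=-c_3(D,N) \quad \text{and} \quad c_2(D,N)=0.$$
Let $D_i \in \calD \setminus \{0\}$ have its $i$-th diagonal entry zero; the other three are then non-zero. As $c_1(D_i,N)=\pm n_{ii}$, the diagonal of $N$ is determined by the linear form $c_3(\cdot,N)$ on $\calD$. So at most nine diagonals occur in $\calS$, and they are those of $\calD$. Thus $\calS=\calD \oplus T$, where the matrices of $T$ have zero diagonal and $\dim T \geq 6$. On $T$, the equation $c_2(D_i,N)=0$ reads
$$\sum_{j \neq i} \pm\, n_{ij}n_{ji}=0,$$
with signs that do not depend on $N$.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. The projection of $T$ onto its $l$-th row and column is totally isotropic for a non-degenerate quadratic form in six variables, so it has dimension at most $3$. Likewise, the kernel of this projection projects onto the $k$-th row and column with dimension at most $2$. Hence $T$ contains a non-zero matrix supported on the positions $(i,j)$ and $(j,i)$, and this matrix satisfies $n_{ij}n_{ji}=0$. It follows that $\dim T=6$ and that $T$ is spanned by matrix units, one for each pair $\{i,j\}$.

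These units define a tournament. It has no directed triangle, because $D_i+E_{i,j}+E_{j,k}+E_{k,i}$ is invertible, and so it is transitive. After a permutation of the indices, $T$ is the space of strictly upper-triangular matrices. The diagonal entries are still four pairwise independent linear forms on a plane over $\F_3$. Up to signs they read $s,t,s+t,s-t$ in suitable coordinates, and scaling the rows yields $\calU_4$.

(b) Write $\calS=A+S$, with $S$ linear. Part (a) applies to the space of all matrices
$$\begin{bmatrix} s & [?]_{1 \times 3} \\ 0 & sA+N \end{bmatrix} \quad \text{with $s \in \F_3$ and $N \in S$,}$$
which is therefore equivalent to $\calU_4$. Both spaces map the first coordinate line onto itself, and this is the only line that $\calU_4$ maps into a line. So the equivalence respects the block form. Hence $\calS$ is equivalent to the set of lower-right blocks of $\calU_4$ for a fixed value $s=\pm 1$, and scaling the rows turns that set into $\calU_3$.
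\end{proof}

\section{Proof of the main theorem}\label{proofsection}

\subsection{Setting the proof up}

We use induction on $n+p$, and for each value of $n+p$ we prove part (2) before part (1). Let $k \in \{1,2\}$, and suppose that $\calS$, with translation vector space $S$, is a counter-example to part ($k$). Thus $\dim \calS>\beta_k(m,r)$ and $r<\min(n,p)$, and $\calS$ is linear if $k=2$. By Proposition \ref{F3}, the transpose of $\calS$ is also a counter-example.

Two observations will be used whenever we apply the induction hypothesis.
\begin{itemize}
\item The exceptional space of part ($k$) has $q=3$ and $n=p=r+1=k+2$, and its dimension exceeds the bound by exactly $1$.
\item The assumptions of part ($k$) force $r \geq k$, so that $\beta_k(m,r)$ is non-decreasing in $m$. Indeed, $r=0$ is clearly impossible. In a linear space with upper-rank $1$, any two non-zero operators share their kernel or their image; hence all share their kernel or all share their image, and $\tau=1$.
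\end{itemize}

\begin{claim}\label{small}
If $k=1$ and $q>2$, then $m \geq 4$.
\end{claim}

\begin{proof}
Assume that $m \leq 3$, so that $r \leq 2$. If a minor of size $r+1$ is formally non-zero on $\calS$, then $q=3$ and $(n,p,r)=(3,3,2)$. Proposition \ref{F3} then shows that $\calS$ is equivalent to $\calU_3$, which is excluded. So these minors are formally zero on $\calS$ and, being homogeneous, they vanish on its linear span. Part (2) applies to that span. It gives $r=2$, $m=3$ and $\dim \calS \leq 3=\beta_1(3,2)$, a contradiction.
\end{proof}

\subsection{Reduction to the case $p=r+1$}

\begin{claim}\label{prim}
Every non-zero $\xi \in U^\star$ is non-zero on the kernel of some rank $r$ operator of $\calS$. Every non-zero $y \in V$ lies outside the image of some rank $r$ operator of $\calS$.
\end{claim}

\begin{proof}
If the first statement fails for $\xi$, then $\urk \calS[\xi] \leq r-1$, whereas $\tau(\calS[\xi]) \geq \tau(\calS)-1>r-1$. The space $\calS[\xi]$ has more than $r$ rows, so it is not exceptional. By induction, $\dim \calS \leq \beta_k(m,r-1)+n \leq \beta_k(m,r)$, a contradiction. The second statement follows by transposing.
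\end{proof}

Fix a vector $u$ as in Lemma \ref{safe}.

\begin{claim}\label{common}
The rank $1$ operators of $S$ all vanish at some non-zero vector, or their images do not span $V$.
\end{claim}

\begin{proof}
Assume that both statements fail. Then $S$ contains a rank $1$ operator $y \otimes \xi$ with $\xi(u) \neq 0$. By Claim \ref{prim}, $\xi$ is non-zero on the kernel of some $J_0 \in \calS$ of rank $r$. Since the images of the rank $1$ operators span $V$, we have $S^v \neq \{0\}$ for some $v \notin \im J_0$. Lemma \ref{ortho} yields $\dim S_\xi \leq r-1$.

Next, Claim \ref{prim} gives $J \in \calS$ of rank $r$ with $y \notin \im J$. Some rank $1$ operator of $S$ is non-zero on $\Ker J$, so Lemma \ref{cross} yields
$$\dim \calS \leq \dim \calS[\xi,y]+2r-3+\epsilon/2.$$
By Lemmas \ref{extraction} and \ref{safe}, we have $\urk \calS[\xi,y] \leq r-1<\tau(\calS[\xi,y])$. By induction, $\dim \calS[\xi,y]$ is at most $\beta_k(m-1,r-1)$, or one more if $q=3$. Over any field we obtain
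$$\dim \calS \leq \beta_k(m-1,r-1)+2r-2.$$
This is a contradiction, because $\beta_k(m,r)-\beta_k(m-1,r-1)=m+r-1-k \geq 2r-2$.
\end{proof}

Transposing if necessary, and choosing $u$ afresh, we obtain a non-zero vector $x_0 \in U$ such that
\begin{equation}\label{norank1}
S_\xi=\{0\} \quad \text{whenever $\xi(x_0) \neq 0$.}
\end{equation}

\begin{claim}
One has $p=r+1$, and hence $m=n$.
\end{claim}

\begin{proof}
Assume that $p>r+1$. A vector space is not the union of two proper subspaces, so some $\xi$ is non-zero at both $x_0$ and $u$. Then $\dim \calS[\xi]=\dim \calS$ by \eqref{lossA}, and $\tau(\calS[\xi])>r$ by Lemma \ref{safe}. By induction, $\calS[\xi]$ must be exceptional. But then $n=p-1$, $r=k+1$ and $\dim \calS=\beta_k(m-1,r)+1=\beta_k(m,r)$, a contradiction.
\end{proof}

\subsection{Fixing one row}

As $\tau(\calS)=p$, there is $M_0 \in \calS$ with $M_0x_0 \neq 0$. By Claim \ref{prim}, there is $J \in \calS$ of rank $r$ with $M_0x_0 \notin \im J$. Choose $\varphi \in V^\star$ such that $\varphi \circ J=0$ and $\varphi(M_0x_0) \neq 0$, and write $\Ker J=\K x$. Set
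$$\Phi:=\{\varphi \circ M \mid M \in \calS\} \quad \text{and} \quad \Phi':=\{\xi \in \Phi : \xi(x_0) \neq 0\}.$$
The affine space $\Phi$ contains $0$, so it is linear. It is spanned by $\Phi'$, which is the complement of a proper subspace. For $\xi \in \Phi$, set
$$\calF_\xi:=\{M \in \calS : \varphi \circ M=\xi\}.$$
These are parallel affine spaces of dimension $\dim \calS-\dim \Phi$, and $J \in \calF_0$.

\begin{claim}\label{fibre}
For every $\xi \in \Phi'$, there is a subspace $W_\xi \subset \Ker \xi$ such that $\dim \calF_0W_\xi<\dim W_\xi$.
\end{claim}

\begin{proof}
Each $M \in \calF_\xi$ restricts to a map $\Ker \xi \rightarrow \Ker \varphi$ of rank $\rk M-1$. These restrictions form an affine space $\calG_\xi$ of $n-1$ by $r$ matrices, with upper-rank at most $r-1$. By \eqref{norank1},
$$\dim \calG_\xi=\dim \calF_\xi \geq \dim \calS-(r+1) \geq \beta_k(n,r)-r.$$

\noindent \textbf{Case 1: $k=2$.}
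The right-hand side equals $\beta_1(n-1,r-1)+1$. If $\calG_\xi$ were equivalent to $\calU_3$, the determinant would be formally non-zero on $\calF_\xi$, and $\calS$ would be equivalent to $\calU_4$ by Proposition \ref{F3}. So part (1) gives $\tau(\calG_\xi) \leq r-1$ by induction. This means that $\dim \calF_\xi W<\dim W$ for some $W \subset \Ker \xi$. Since $\calS$ is linear, $\calF_0$ is the translation vector space of $\calF_\xi$, and we take $W_\xi:=W$.

\vskip 2mm
\noindent \textbf{Case 2: $k=1$.}
The right-hand side equals $(n-1)(r-1)-1+\epsilon$. Corollary \ref{flanders} forces $q>2$, and then $n \geq 4$ by Claim \ref{small}. Thus $\dim \calG_\xi \geq \beta_1(n-1,r-1)+2$, and $\tau(\calG_\xi) \leq r-1$ by induction. So $\calF_\xi$ maps some $W \subset \Ker \xi$ into some $W' \subset \Ker \varphi$ with $\dim W'=\dim W-1$.

The same holds for $\calF_{\lambda\xi}$, where $\lambda \in \K \setminus \{0,1\}$. The spaces $\calG_\xi$ and $\calG_{\lambda\xi}$ have the same translation vector space, whose codimension in $\calL(\Ker \xi,\Ker \varphi)$ is at most $n \leq 2(n-1)-2$. By Lemma \ref{unique}, the pair $(W,W')$ is the same for both. As $\calF_0$ lies in the affine span of $\calF_\xi \cup \calF_{\lambda\xi}$, it also maps $W$ into $W'$, and we take $W_\xi:=W$.
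\end{proof}

\subsection{Wrapping the proof up}

Since $J \in \calF_0$, we have $\tau(\calF_0) \geq r=p-1$. Hence every $W_\xi$ is a minimizer for $\calF_0$. By Lemma \ref{submod}, so is their intersection $W$, which is already the intersection of finitely many of them. Thus $\dim \calF_0W=\dim W-1$. In particular $J$ is not injective on $W$, so $x \in W$.

As $\Phi'$ spans $\Phi$, every form in $\Phi$ vanishes on $W$. Hence $\dim W \leq r+1-\dim \Phi$, and we obtain
\begin{equation}\label{key}
\dim \Phi+\dim \calF_0(\K x) \leq \dim \Phi+\dim W-1 \leq r.
\end{equation}

The equations $Mx=0$ and $\varphi(Mx_0)=0$ define two affine subspaces of $\calS$ that pass through $J$. Both are proper: the first because $\tau(\calS)=p$, and the second because of $M_0$. Choose $M_1 \in \calS$ outside both, and put $y:=M_1x$ and $\xi:=\varphi \circ M_1$. Then $y \neq 0$, $\xi \in \Phi'$ and $\varphi(y)=\xi(x)=0$. By \eqref{key}, the affine space
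$$\calH:=\{M \in \calS : \varphi \circ M=\xi \ \text{ and } \ Mx=y\}$$
has codimension at most $r$ in $\calS$. In bases adapted to $\K x \subset \Ker \xi$ and $\K y \subset \Ker \varphi$, its elements read
$$M=\begin{bmatrix}
1 & L(M) & ? \\
0 & B(M) & [?]_{(n-2) \times 1} \\
0 & 0 & 1
\end{bmatrix},$$
with $L(M) \in \Mat_{1,r-1}(\K)$ and $B(M) \in \Mat_{n-2,r-1}(\K)$. We have $\rk M=\rk B(M)+2$, so $r \geq 2$, $n \geq 3$ and $\urk B(\calH) \leq r-2$. Moreover $S_\xi=\{0\}$ by \eqref{norank1}, so $M$ is determined by $L(M)$ and $B(M)$. Applying Corollary \ref{flanders} to $B(\calH)$, we conclude that
$$\dim \calS \leq r+(r-1)+(n-2)(r-2)=n(r-2)+3 \leq \beta_k(n,r).$$
This contradiction proves Theorem \ref{main}, and with it Theorem \ref{second}. \qed

\section{Conclusion}

Theorem \ref{main} determines, over every field, the largest dimension of a linear space with upper-rank $r$ that is not $r$-decomposable. We have not classified the spaces that attain it, nor sought the best bound for affine spaces over each finite field. The paper \cite{dSP} ends by asking for the largest dimension of a primitive space. That question appears to need other ideas, since Claim \ref{fibre} uses the full strength of our assumption on the dimension.

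\end{document}
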